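\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Internal nodes and leaves in the tree of numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The numerical semigroups form a rooted tree whose $g$-th level consists of the $n_g$ semigroups of genus $g$. A semigroup is internal if it has a child in this tree, and is a leaf otherwise. Casas, Madrid and Rosales conjectured that the number $I_g$ of internal semigroups of genus $g$ never decreases, and that it is never smaller than the number of leaves of genus $g$.

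We prove both conjectures by showing that $n_g\le 2I_g\le n_{g+1}$ for every $g\ge1$. This sharpens Liu's recent theorem $n_g\le n_{g+1}$, the weak form of the Bras-Amor\'os conjecture. The proof sorts abacus diagrams into Boolean cubes, and it relies on published counts of semigroups up to genus $77$.

We also prove the third conjecture of Casas, Madrid and Rosales, that the number of leaves never decreases, for all $g\ge60$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How many numerical semigroups have exactly $g$ gaps? Maria Bras-Amor\'os noticed that the answer behaves much like the Fibonacci sequence. A natural way to explain this is to grow the semigroups in a tree, one gap at a time. The difficulty is that the tree is very uneven: some nodes have many children, and a positive proportion have none. We will show that on every level at least half of the nodes have children, and that on every level below the root these nodes have at least two children on average.

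Section~\ref{sec:background} recalls the conjectures and the earlier work, and states our main result, Theorem~\ref{t:main}. In Section~\ref{sec:abacus} we draw semigroups on an abacus and sort them into cubes. Section~\ref{sec:last} turns the cubes into an exact formula and proves the theorem in the range covered by published tables. Section~\ref{sec:deep} handles every larger genus by means of the estimate in Theorem~\ref{t:deep}. Some remaining problems are collected in Section~\ref{sec:fq}.

\section{Background and Conjectures}\label{sec:background}

A {\bf numerical semigroup} is a subset $S$ of $\N=\{0,1,2,\ldots\}$ that contains $0$, is closed under addition, and has finite complement. The elements of $\N\setminus S$ are its {\bf gaps}, and their number is the {\bf genus} $g(S)$. The largest integer outside $S$ is the {\bf Frobenius number} $F$, and the least nonzero element is the {\bf multiplicity} $m$. A {\bf generator} is a nonzero element that is not a sum of two nonzero elements. We write $n_g$ for the number of numerical semigroups of genus $g$, and $\varphi=(1+\sqrt5)/2$.

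Bras-Amor\'os \cite{BA08} conjectured that $n_g\ge n_{g-1}+n_{g-2}$ and that $n_{g+1}/n_g$ tends to $\varphi$. The second statement was proved by Zhai.

\begin{theorem}\cite{Zhai}
The ratio $n_g/\varphi^g$ tends to a positive constant.
\end{theorem}

Even the weak form of the first statement, which only asks that the sequence never decrease \cite[Conjecture 2]{Kaplan}, was open until this year.

\begin{theorem}\cite{Liu}\label{t:liu}
We have $n_g\le n_{g+1}$ for every $g\ge0$.
\end{theorem}

The {\bf parent} of a semigroup $S\ne\N$ is $S\cup\{F\}$. This makes the numerical semigroups into a tree rooted at $\N$. The {\bf children} of $S$ are the semigroups $S\setminus\{\lambda\}$, where $\lambda$ is a generator larger than $F$. We call $S$ {\bf internal} if it has a child and a {\bf leaf} if it does not. Let $I_g$ and $L_g$ count the internal semigroups and the leaves of genus $g$, so that $n_g=I_g+L_g$.

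For example, the semigroups of genus $3$ are $\langle4,5,6,7\rangle$, $\langle3,5,7\rangle$, $\langle2,7\rangle$ and $\langle3,4\rangle$. They have $4$, $2$, $1$ and $0$ children. Thus $I_3=3$, $L_3=1$ and $n_4=7$.

Casas, Madrid and Rosales proposed the following refinements.

\begin{conjecture}\cite[Conjectures 6, 7 and 8]{CMR}\label{c:cmr}
For every $g\ge0$,
\[
\textup{(a)}\ \ I_g\le I_{g+1},\qquad
\textup{(b)}\ \ L_g\le L_{g+1},\qquad
\textup{(c)}\ \ L_g\le I_g .
\]
\end{conjecture}

O'Dorney \cite{OD} showed that $L_g/n_g$ tends to $\varphi^{-2}$. Together with Zhai's theorem, this gives all three inequalities for sufficiently large $g$, but it does not say how large. Our main result has no exceptional range.

\begin{theorem}\label{t:main}
For every $g\ge1$ we have
\[
n_g\ \le\ 2I_g\ \le\ n_{g+1}.
\]
\end{theorem}

\begin{corollary}
Parts \textup{(a)} and \textup{(c)} of Conjecture~\ref{c:cmr} are true.
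\end{corollary}

\begin{proof}
For $g\ge1$ we have $2I_g\le n_{g+1}\le2I_{g+1}$ and $L_g=n_g-I_g\le I_g$. For $g=0$ we have $I_0=I_1=1$ and $L_0=0$.
\end{proof}

Dropping the middle term of Theorem~\ref{t:main} recovers Theorem~\ref{t:liu}, which our proof does not use. We do not settle part (b) completely, but we leave only the genera below $60$.

\begin{theorem}\label{t:leaves}
For every $g\ge60$ we have $L_g<L_{g+1}$.
\end{theorem}

Several ingredients come from earlier work. Zhao \cite{Zhao} and Eliahou and Fromentin \cite{EF} singled out the semigroups with $F<3m$ and found the Fibonacci recursion among them. Pairing $s$ with $F-s$ in order to count semigroups goes back at least to Backelin \cite{Backelin}. Bacher \cite{Bacher} and Zhu \cite{Zhu} bounded the semigroups with $F>3m$ by weighted counts of words that satisfy only some of the defining inequalities, and Bacher used transfer matrices for this purpose. Liu \cite{Liu} also weighs a lower bound for the growth against an exceptional family. What we add is an exact formula for $I_g$ in terms of cubes, and an estimate for the cubes that is sharp enough to meet the known tables.

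Let $t_g$ be the number of semigroups of genus $g$ with $F<3m$. We rely on two published computations.
\begin{itemize}
\item The values of $t_g$ for $g\le60$ \cite{EF}.
\item The values of $n_g$ for $g\le77$ \cite{BA08,FH,DEF,BA25}. For $60<g\le77$ we use only the fact that $n_g<3.9\,\varphi^g$, which also holds for $g=60$.
\end{itemize}
Every other number below is obtained by evaluating a displayed formula or recursion.

\section{Abacus diagrams}\label{sec:abacus}

Let $S\ne\N$ have multiplicity $m$. Arrange the integers on $m$ {\bf runners} according to their residues modulo $m$, and place a {\bf bead} on every integer outside $S$. In the terminology of \cite[Section 3]{AHJ}, this abacus is {\bf $s$-flush} for each $s\in S$: if $e$ is a bead, then so is $e-s$. In particular it is determined by the numbers $w_i$ of positive beads on the runners $i=1,\ldots,m-1$. The first element of $S$ on runner $i$ is $w_im+i$.

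We call $w=w_1\cdots w_{m-1}$ the {\bf Kunz word} of $S$. Writing $|w|$ for the sum of the letters, we have $|w|=g(S)$. A word in the positive integers is a Kunz word if and only if
\begin{equation}\label{eq:kunz}
w_i+w_{i'}\ge w_{i+i'}\quad(i+i'<m),\qquad
w_i+w_{i'}+1\ge w_{i+i'-m}\quad(i+i'>m);
\end{equation}
see \cite{RGGB} or \cite[Section 3]{Zhu}. The semigroup $\N$ has the empty word.

The largest letter $q$ is the {\bf depth}. If $j$ is the last position with $w_j=q$, then $F=(q-1)m+j$. So $t_g$ counts the semigroups of depth at most $3$. We call the other semigroups {\bf deep}. Every word in the letters $1$ and $2$ satisfies \eqref{eq:kunz}, so the semigroups of depth at most $2$ have genus generating function $1/(1-X-X^2)$.

\begin{definition}
The {\bf window} of a semigroup of depth at least $3$ is the set of integers strictly between $F-m$ and $F$. Such a semigroup $B$ is {\bf packed} if it contains its window. In this case $k(B)$ denotes the number of generators in the window, and $B$ is {\bf rigid} if $k(B)=0$.
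\end{definition}

\begin{lemma}\label{l:cube}
Deleting any set of generators from the window of a packed semigroup gives a semigroup with the same $m$ and $F$. Every semigroup of depth at least $3$ arises exactly once in this way. Hence
\begin{equation}\label{eq:cube}
\sum_{g\ge0}n_gX^g=\frac1{1-X-X^2}+\sum_{B\textup{ packed}}X^{g(B)}(1+X)^{k(B)}.
\end{equation}
\end{lemma}

\begin{proof}
Deleting generators always leaves a semigroup. Since $F>2m$, the window lies strictly between $m$ and $F$, so $m$ and $F$ are unchanged.

Conversely, given $S$, the only candidate for $B$ is the union of $S$ and its window. The sum of a window element and a nonzero element of $B$ exceeds $F$, so $B$ is a packed semigroup. If a window element is a sum of two nonzero elements of $B$, then both are less than $F-m$ and so lie in $S$. Therefore $B\setminus S$ consists of generators of $B$.
\end{proof}

The runners on each side of runner $j$ come in mirror pairs. We now set up notation for this.

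\begin{definition}
Let $h\ge2$. An {\bf $h$-pair} is an ordered pair $(s,s')$ from $\{1,\ldots,h-1\}$ with $s+s'\ge h$. An {\bf $h$-word} is a word $v=v_1\cdots v_\ell$, possibly empty, in which every $(v_i,v_{\ell+1-i})$ is an $h$-pair. The letter $h-1$ is called {\bf top}.

Let $a$ be a positive integer or $\infty$. We say that $v$ is {\bf $a$-admissible} if $v_{i+a}\le v_i+1$ whenever $i+a\le\ell$. A top letter $v_i$ is {\bf open} if $i\le a$ or if $v_{i-a}$ is also top. The number of open letters is $o_a(v)$.
\end{definition}

Every $h$-word is built in a unique way by starting from the empty word, or from one letter $s$ with $h/2\le s<h$, and repeatedly {\bf wrapping} $v\mapsto svs'$ with $h$-pairs.

\begin{lemma}\label{l:word}
The Kunz word of a packed semigroup $B$ of depth $q$ has the form $u\,q\,v$, where $u$ is a $q$-word and $v$ is a $(q-1)$-word. If $a=\infty$ or $w_a=1$, then $u$ and $v$ are $a$-admissible and
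\[
k(B)\le o_a(u)+o_a(v).
\]
\end{lemma}

\begin{proof}
The window consists of $(q-1)m+i$ for $0\le i<j$ and $(q-2)m+i$ for $j<i<m$. Thus $w_i\le q-1$ for $i<j$ and $w_i\le q-2$ for $i>j$. By \eqref{eq:kunz} we have $w_i+w_{j-i}\ge q$ for $i<j$ and $w_i+w_{m+j-i}\ge q-1$ for $i>j$. This proves the first statement.

The element $(q-1)m$ is not a generator. Any other window element can be a generator only if it is the first element of $B$ on its runner, that is, only if its letter is top. This settles the case $a=\infty$.

If $w_a=1$, then admissibility follows from \eqref{eq:kunz}. A top letter $w_i$ that is not open then has $w_{i-a}=w_i-1$. Its window element is the sum of $m+a$ and $w_{i-a}m+i-a$, so it is not a generator.
\end{proof}

\begin{example}
Here is part of the abacus of $B=\langle6,10,14,17,19\rangle$, with the beads boxed.
\[
\begin{array}{cccccc}
0&\boxed{1}&\boxed{2}&\boxed{3}&\boxed{4}&\boxed{5}\\[2pt]
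6&\boxed{7}&\boxed{8}&\boxed{9}&10&\boxed{11}\\[2pt]
12&\boxed{13}&14&\boxed{15}&16&17\\[2pt]
18&19&20&\boxed{21}&22&23
\end{array}
\]
The Kunz word is $32412$, with $u=32$ and $v=12$. The window $\{16,\ldots,20\}$ has no beads and contains the generators $17$ and $19$. So $B$ is packed with $k(B)=2$. The four semigroups in its cube have Kunz words $32412$, $42412$, $32413$ and $42413$.
\end{example}

\section{Last children in the semigroup tree}\label{sec:last}

Every internal semigroup has a {\bf last child}, obtained by deleting its largest generator. For $g\ge2$, let
\[
p_g:=n_g-I_{g-1}
\]
be the number of semigroups of genus $g$ that are not last children. It is convenient to set $p_0:=0$ and $p_1:=1$. Let $z_g$ be the number of rigid semigroups of genus $g$. We write $z_g=z'_g+z''_g$, where $z'_g$ counts those of depth $3$ and $z''_g$ counts the deep ones.

The next proof includes the familiar description of the generators of a child, which can be found in \cite{BA09}.

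\begin{lemma}\label{l:last}
For $g\ge2$ we have $I_g=p_g+z_{g+1}$.
\end{lemma}

\begin{proof}
A child that is not last keeps the largest generator of its parent, and so it is internal. It remains to match the internal last children of genus $g$ with the rigid semigroups of genus $g+1$.

Let $T=S\setminus\{\lambda\}$ be a last child of genus $g$. Then $S$ has multiplicity $m\ge2$. If $\lambda=m$, then $S=\{0,m,m+1,\ldots\}$ has the larger generator $m+1$. So $\lambda>m$, and $T$ has multiplicity $m$ and Frobenius number $\lambda$.

An integer strictly between $\lambda$ and $\lambda+m$ is a sum of two nonzero elements of $S$, and neither summand can be $\lambda$. So it is not a generator of $T$. No integer above $\lambda+m$ is a generator of $T$ either. Thus $T$ is internal if and only if $B=T\setminus\{\lambda+m\}$ is a semigroup, and in that case $B$ is rigid.

Conversely, let $B$ be rigid and put $\lambda=F-m>m$. The parent $T$ of $B$ has Frobenius number $\lambda$, and $T\cup\{\lambda\}$ has no generator above $\lambda$. So $T$ is an internal last child, and the two constructions are inverse to each other.
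\end{proof}

\begin{example}
The semigroup $\langle4,5\rangle$ has $F=11$ and window $\{8,9,10\}$, so it is rigid. Its parent $\langle4,5,11\rangle$ is the last child of $\langle4,5,7\rangle$.
\end{example}

The inequality $2I_{g-1}\le n_g$ is the same as
\begin{equation}\label{eq:goal}
2p_g\ge n_g ,
\end{equation}
and by Lemma~\ref{l:last} it implies $2I_g\ge n_g$. Since $I_1=n_1=1$, Theorem~\ref{t:main} will follow once we prove \eqref{eq:goal} for all $g\ge2$.

Throughout, $\binom kr=0$ unless $0\le r\le k$. Let $f_g$ denote the Fibonacci numbers, with $f_0=0$ and $f_1=1$.

\begin{proposition}\label{p:formula}
For all $g\ge0$,
\begin{equation}\label{eq:formula}
p_g=f_g+\sum_{B\textup{ packed}}\binom{k(B)-1}{g-g(B)} .
\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{l:last} gives $p_g+p_{g-1}=n_g-z_g$ for $g\ge3$, and our conventions make this true for $g=1,2$ as well. So $(1+X)\sum p_gX^g$ is obtained from \eqref{eq:cube} by removing the constant term and the terms with $k(B)=0$. What remains is
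\[
\frac{X(1+X)}{1-X-X^2}+\sum_{k(B)\ge1}X^{g(B)}(1+X)^{k(B)} .
\]
Now divide by $1+X$.
\end{proof}

Let $p'_g$ be the right side of \eqref{eq:formula} with the sum restricted to depth $3$. Then $p_g\ge p'_g$. By Lemma~\ref{l:cube} and Pascal's rule,
\begin{equation}\label{eq:shallow}
p'_g+p'_{g-1}=t_g-z'_g\qquad(g\ge1).
\end{equation}

Let $e_n$ be the number of $3$-words with sum $n$. The $3$-pairs are $(1,2)$, $(2,1)$ and $(2,2)$, so
\[
(e_0,e_1,e_2,e_3)=(1,0,1,2),\qquad e_n=2e_{n-3}+e_{n-4}\quad(n\ge4).
\]
By induction $e_n\le1.4^n$. We put $e_n=0$ for $n<0$.

\begin{lemma}\label{l:shallow}
We have $p'_g\ge p'_{g-1}+p'_{g-2}$ for $g\ge2$. Moreover $z'_3=1$, and $z'_g\le e_{g-6}$ for $g\ne3$.
\end{lemma}

\begin{proof}
A packed semigroup of depth $3$ has Kunz word $u\,3\,1^r$, where $u$ is a $3$-word and $r\ge0$. For such a word, \eqref{eq:kunz} says only that $w_i=w_{i'}=1$ forbids $w_{i+i'}=3$. Hence every $3$-word $u$ and every $r$ occur.

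Each of the $r$ final letters gives a generator in the window. A position $i$ of $u$ gives one if and only if $u_i=2$ and $i$ is not a sum of two positions holding the letter $1$. Thus $k(B)=k_0+r$, where $k_0$ depends only on $u$.

The contribution of $u$ to $\sum p'_gX^g$ is therefore a geometric series with ratio $X(1+X)$. Its first term is $X^{|u|+3}(1+X)^{k_0-1}$ if $k_0\ge1$, and $X^{|u|+4}$ if $k_0=0$. It follows that $(1-X-X^2)\sum p'_gX^g$ has nonnegative coefficients.

If $B$ is rigid, then $r=0$ and $u$ does not begin with $2$. So either $u$ is empty, or $u=1u_02$ for a $3$-word $u_0$ with sum $g-6$.
\end{proof}

Depth $3$ alone carries us to the end of the tables.

\begin{proposition}\label{p:small}
Inequality \eqref{eq:goal} holds for $2\le g\le77$. Moreover $p'_g\ge2.17\,\varphi^g$ for all $g\ge59$.
\end{proposition}

\begin{proof}
Equation \eqref{eq:shallow} and Lemma~\ref{l:shallow} give $(p'_2,p'_3,p'_4,p'_5)=(1,2,4,7)$. Define $\pi_g$ by these four initial values and
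\[
\pi_g=\pi_{g-2}+t_g-t_{g-1}-e_{g-6}\qquad(g\ge6).
\]
Subtracting consecutive instances of \eqref{eq:shallow} shows that $p'_g\ge\pi_g$.

Running this recursion on the published values of $t_g$ gives $2\pi_g\ge n_g$ for $2\le g\le60$. Table~\ref{tab:small} shows the beginning, where the comparison is closest. For $20\le g\le60$ one finds $2\pi_g>1.03\,n_g$.

The recursion ends with $\pi_{59}>4.645\cdot10^{12}>2.17\,\varphi^{59}$ and $\pi_{60}>7.55\cdot10^{12}>2.17\,\varphi^{60}$. Lemma~\ref{l:shallow} now gives $p'_g\ge2.17\,\varphi^g$ for all $g\ge59$. In particular,
\begin{equation}\label{eq:middle}
2p_g-n_g\ge(4.34-3.9)\varphi^g=0.44\,\varphi^g\qquad(60\le g\le77).
\end{equation}
This covers the remaining genera.
\end{proof}

\begin{table}[htb]
\small
\[
\begin{array}{c|rrrrrrrrrr}
g&2&3&4&5&6&7&8&9&10&11\\ \hline
t_g&2&4&6&11&20&33&57&99&168&287\\
\pi_g&1&2&4&7&12&20&35&60&103&177\\
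n_g&2&4&7&12&23&39&67&118&204&343\\[8pt]
g&12&13&14&15&16&17&18&19&20&21\\ \hline
t_g&487&824&1395&2351&3954&6636&11116&18593&31042&51780\\
\pi_g&298&510&864&1454&2454&4122&6905&11561&19313&32227\\
n_g&592&1001&1693&2857&4806&8045&13467&22464&37396&62194
\end{array}
\]
\caption{The lower bound $\pi_g$ for $p_g$ in small genus}\label{tab:small}
\end{table}

\section{A weighted count of deep abaci}\label{sec:deep}

Beyond the tables we must estimate the deep cubes. Put
\[
\delta_k(r):=\binom kr-2\binom{k-1}r,\qquad
D_g:=\sum_{B\text{ packed and deep}}\delta_{k(B)}\big(g-g(B)\big).
\]
By Lemma~\ref{l:cube} and Proposition~\ref{p:formula} we have $2p_g-n_g=2p'_g-t_g-D_g$. So \eqref{eq:shallow} and Lemma~\ref{l:shallow} give
\begin{equation}\label{eq:excess}
2p_g-n_g\ \ge\ p'_{g-2}-z'_g-D_g\qquad(g\ge2).
\end{equation}
This section is devoted to the following bound. The term $z''_{g+2}$ is needed only for Theorem~\ref{t:leaves}.

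\begin{theorem}\label{t:deep}
For $g\ge78$ we have $D_g+z''_{g+2}<0.81\,\varphi^g$.
\end{theorem}

The proof follows five lemmas. Fix
\[
x=1/\varphi=0.618\ldots,\qquad y=2\sqrt x=1.572\ldots .
\]
A direct count of semigroups would give each direction of a cube the weight $1+x$. But a cube makes a positive contribution to $D_g$ only in its upper half, and this lets us use the smaller weight $y$.

We call a set of numbers {\bf $\Delta$-separated} if any two of them differ by at least $\Delta$. For a nonnegative function $\theta$ on $\Z$ or on $\frac12\Z$, let $\|\theta\|_\Delta$ be the supremum of its sums over $\Delta$-separated sets. This is unchanged by translating or reflecting $\theta$. We write $\Cat_n=\frac1{n+1}\binom{2n}n$.

\begin{lemma}\label{l:binomial}
For even $K\ge2$, put $b=\Cat_{K/2}/4^{K/2+1}$ and $b'=2^{-K}\max_r\delta_K(r)$. Define $\eta_K$ on $\frac12\Z$ by
\[
\eta_K(t)=b\,y^{2t}\quad(t\le1),\qquad \eta_K(t)=b'x^t\quad(t\ge\tfrac32).
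\]
Then for all integers $r$ and $K\le k\le\tilde k$,
\begin{equation}\label{eq:eta}
x^r\delta_k(r)\le y^{\tilde k}\,\eta_K(r-\tilde k/2).
\end{equation}
Moreover $\|\eta_{16}\|_{5/2}<0.0237$ and $\|\eta_8\|_{7/2}<0.043$.
\end{lemma}

\begin{proof}
For $k\ge1$ we have
\[
\delta_k(r)=\frac{2r-k}{k}\binom kr,\qquad\delta_{k+1}(r)=\delta_k(r)+\delta_k(r-1).
\]
The second identity gives $\delta_k(r)\le b'2^k\le b'2^{\tilde k}$.

For fixed $r\ge1$, the two identities show that $\delta_k(r)$ is nondecreasing in $k$ for $1\le k\le2r-1$, and is at most $0$ afterwards. Its maximum is therefore $\delta_{2r-1}(r)=\Cat_{r-1}$. If $k\ge K$ and $\delta_k(r)>0$, then $r-1\ge K/2$. Since $\Cat_{n+1}\le4\Cat_n$, we get $\delta_k(r)\le b\,4^r$. Multiplying the two bounds by $x^r$ and using $y^2=4x$ proves \eqref{eq:eta}.

Now take a $\Delta$-separated set, and let $s$ be the maximum of $\frac32-\Delta$ and those of its points that are at most $1$. Its points above $1$ are at least $s+\Delta$. So the sum of $\eta_K$ over the set is at most
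\[
\frac{b\,y^{2s}}{1-y^{-2\Delta}}+\frac{b'x^{s+\Delta}}{1-x^\Delta}.
\]
This is convex in $s$, so we only need to check $s=1$ and $s=\frac32-\Delta$. For $K=16$ and $\Delta=\frac52$ we have $b=1430/4^9$ and $b'=2002/2^{16}$, and the two values are below $0.0232$ and $0.0237$. For $K=8$ and $\Delta=\frac72$ we have $b=14/4^5$ and $b'=14/2^8$, and they are below $0.043$ and $0.035$.
\end{proof}

The next lemma lets us sum over words of all lengths while paying only for those near one genus. It is a version of the usual proof of Kraft's inequality.

\begin{lemma}\label{l:chain}
Let $\mathcal V$ be a set of $h$-words closed under deleting the outermost pair. Suppose that $\Psi\ge0$ and $c$ are functions on $\mathcal V$ with
\[
\sum_{svs'\in\mathcal V}\Psi(svs')\le\Psi(v)\qquad\text{and}\qquad c(svs')\ge c(v)+\Delta .
\]
Let $\Psi_0$ be the sum of $\Psi$ over the words of length at most $1$. Then for every $\theta\ge0$,
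\[
\sum_{v\in\mathcal V}\Psi(v)\,\theta(c(v))\le\Psi_0\,\|\theta\|_\Delta .
\]
\end{lemma}

\begin{proof}
Start at a word $v_0$ of length at most $1$ with $\Psi(v_0)>0$. From $v$, move to $svs'$ with probability $\Psi(svs')/\Psi(v)$, and otherwise stop. A word $v$ built from $v_0$ is visited with probability $\Psi(v)/\Psi(v_0)$. The values of $c$ along any run are $\Delta$-separated, so the sum of $\theta(c(v))$ along the run is at most $\|\theta\|_\Delta$. Take expectations, multiply by $\Psi(v_0)$, and sum over $v_0$.
\end{proof}

Our first application will take care of the cubes of small dimension.

\begin{lemma}\label{l:packed}
Let $\theta\ge0$ be a function on $\Z$. With sums over packed semigroups $B$,
\[
\sum_{\textup{depth }4}0.675^{g(B)}\theta(g(B))\le3.01\,\|\theta\|_4,\qquad
\sum_{\textup{depth}\ge5}(\tfrac23)^{g(B)}\theta(g(B))\le9.6\,\|\theta\|_4 .
\]
\end{lemma}

\begin{proof}
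Give the letter $s$ the weight $\xi^s$. The $h$-pairs and the one-letter $h$-words have total weights
\[
\bar A_h=\sum_{n=h}^{2h-2}(2h-1-n)\xi^n,\qquad\bar M_h=\sum_{h/2\le s<h}\xi^s .
\]
If $\bar A_h<1$, then all $h$-words together have weight $(1+\bar M_h)/(1-\bar A_h)$. In this case Lemma~\ref{l:chain} applies with $\Psi(v)=\xi^{|v|}$, $c(v)=|v|$ and $\Delta=h$.

Write the Kunz word as $u\,q\,v$. For $q=4$ take $\xi=0.675$, so that $\bar A_4<0.998$ and $\bar A_3<0.823$. Apply Lemma~\ref{l:chain} to $u$, and then sum over $v$. The resulting constant is
\[
\xi^4\,\frac{(1+\bar M_4)(1+\bar M_3)}{1-\bar A_3}<3.01 .
\]

For $q\ge5$ take $\xi=\frac23$, so that $\bar A_h=\xi^h(3h-9+9\xi^h)$. Then $\bar A_4,\bar A_5,\bar A_6<0.947$, while $\bar A_h<0.7332$ and $\bar M_h<0.593$ for $h\ge7$. Also $\bar M_6<0.626$. Apply Lemma~\ref{l:chain} to $v$, and then sum over $u$. Treating $q=5$, $q=6$ and $q\ge7$ separately, we get
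\[
\sum_{q\ge5}\xi^q\,\frac{(1+\bar M_{q-1})(1+\bar M_q)}{1-\bar A_q}<6.37+1.52+1.71=9.6 .\qedhere
\]
\end{proof}

For the large cubes we must also weigh the open letters. For an $a$-admissible $h$-word $v$, put
\[
\wt_a(v)=x^{|v|}y^{o_a(v)},\qquad c_a(v)=|v|+\tfrac12o_a(v).
\]
Wrapping adds at least $h$ to $|v|$, and the only letter that can cease to be open is $v_a$. So wrapping increases $c_a$ by at least $h-\frac12$.

The weight is a product of local factors. Let $\omega(s)=x^s$ for $s<h-1$ and $\omega(h-1)=yx^{h-1}$. Let $\chi(s,s')$ be $0$ if $s'\ge s+2$, be $1/y$ if $(s,s')=(h-2,h-1)$, and be $1$ otherwise. Then
\begin{equation}\label{eq:local}
\wt_a(v)=\prod_{i\le\ell}\omega(v_i)\prod_{i\le\ell-a}\chi(v_i,v_{i+a}),
\end{equation}
and the right side is $0$ for words that are not $a$-admissible.

Let $A_h$ be the sum of $\omega(s)\omega(s')$ over all $h$-pairs. The pair $(1,h-1)$ contributes $U_h=yx^h$. So the pairs with $s\ne1$ contribute $V_h=A_h-U_h$, and the pairs containing no $1$ contribute $O_h=A_h-2U_h$. Let $M_h$ be the total weight of the one-letter $h$-words. Here are the values, rounded up.
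\[
\begin{array}{c|ccccc}
h&A_h&M_h&U_h&V_h&O_h\\ \hline
3&1.1031&0.6006&0.3712&0.7319&0.3607\\
4&1.0261&0.7532&0.2294&0.7967&0.5673\\
5&0.8558&0.4655&0.1418&0.7141&0.5723\\
6&0.6694&0.5238&&&\\
\ge7&0.51&0.382&&&
\end{array}
\]
For the last row, one computes $A_7<0.502$ directly. Since $y<1+x$, we have $A_h\le\sum_{n\ge8}(n-1)x^n<0.481$ for $h\ge8$, and $M_h\le\sum_{s\ge4}x^s=x^2$ for $h\ge7$.

The obstacle is that $A_3$ and $A_4$ exceed $1$. The next two lemmas overcome it using the factors $\chi$, which record that the abacus is $(m+a)$-flush as well as $m$-flush.

\begin{lemma}\label{l:potential}
Put $(C_3,\gamma_3)=(1.5468,\,1.115)$ and $(C_4,\gamma_4)=(1.7437,\,1.041)$. For $h\in\{3,4\}$, finite $a\ge1$, and $\theta\ge0$,
\[
\sum_v\wt_a(v)\,\theta(c_a(v))\le C_h\gamma_h^a\,\|\theta\|_{h-1/2},
\]
where the sum is over the $a$-admissible $h$-words.
\end{lemma}

\begin{proof}
Write $\gamma=\gamma_h$. For $h=3$ put $\alpha(2)=1.015$ and $\beta(1)=1.156$. For $h=4$ put $\beta(1)=\beta(2)=1.055$. All other values of $\alpha$ and $\beta$ are $1$. For a word of length $\ell$ define
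\[
\Psi(v)=\gamma^{\max(a-\ell,0)}\,\wt_a(v)\prod_{i\le a}\beta(v_i)\prod_{i>\ell-a}\alpha(v_i)\ \ge\ \wt_a(v),
\]
where $i$ ranges over positions of $v$. The words of length at most $1$ give
\[
\Psi_0=\gamma^a+\gamma^{a-1}\sum_{h/2\le s<h}\omega(s)\alpha(s)\beta(s)\le C_h\gamma^a .
\]

By Lemma~\ref{l:chain} it is enough to check that $\sum\Psi(svs')\le\Psi(v)$. By \eqref{eq:local}, this amounts to the following inequalities, with sums over $h$-pairs $(s,s')$:
\begin{align*}
\textstyle\sum\omega(s)\omega(s')\,\alpha(s)\beta(s)\alpha(s')\beta(s')&\le\gamma^2&&(\ell\le a-2),\\
\textstyle\sum\omega(s)\omega(s')\,\chi(s,s')\,\beta(s)\alpha(s')&\le\gamma&&(\ell=a-1),\\
\textstyle\sum\omega(s)\omega(s')\,\chi(s,t)\chi(t',s')\,\beta(s)\alpha(s')&\le\beta(t)\alpha(t')&&(\ell\ge a).
\end{align*}
In the last line $(t,t')=(v_a,v_{\ell+1-a})$, which is an $h$-pair.

Let $h=3$. The first sum is below $1.2427<\gamma^2$, and the second is below $1.0143<\gamma$. For $(t,t')=(1,2),(2,2),(2,1)$, the third sum is below $1.1728$, $1.0143$, $0.781$, while the right side equals $1.17334$, $1.015$, $1$.

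Let $h=4$. The first sum is below $1.0834<\gamma^2$. The sum $\sum\omega(s)\omega(s')\beta(s)$ is below $1.0545$, which gives the third inequality for $t\le2$. Without the pair $(1,3)$ that sum is below $0.813$. Since $\chi(1,3)=0$, this gives the second inequality, and also the third for $t=3$.
\end{proof}

\begin{lemma}\label{l:ladder}
Let $Z_h(a)$ be the sum of $\wt_a(v)$ over all $a$-admissible $h$-words. For finite $a\ge1$,
\[
Z_4(a)\le1.8\cdot1.013^a\,(a/2+5.4),\qquad Z_5(a)\le\frac{1+M_5}{1-A_5}.
\]
\end{lemma}

\begin{proof}
The second bound follows by dropping the factors $\chi\le1$. For the first, define a matrix indexed by the $4$-pairs:
\[
T\big((t,t'),(s,s')\big)=\omega(s)\omega(s')\,\chi(s,t)\chi(t',s').
\]
Let $\mathbf 1$ be the all-ones vector. To four decimal places we have
\[
\begin{array}{c|cccccc}
&(1,3)&(2,3)&(2,2)&(3,3)&(3,2)&(3,1)\\ \hline
T\mathbf 1&1.0260&1.0260&0.8408&0.6919&0.6089&0.4640\\
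T^2\mathbf 1&0.7916&0.7916&0.6183&0.4586&0.3902&0.2708
\end{array}
\]
Thus $T^2\mathbf 1\le0.772\,T\mathbf 1$ in each coordinate.

Call a sequence of $n\ge1$ pairs a {\bf ladder}. We give it the weight $\omega(s)\omega(s')$ for its first pair, times the entry of $T$ for each later step. The row $(1,3)$ of $T$ has entries $\omega(s)\omega(s')$. So the ladders with $n$ pairs have total weight
\[
(T^n\mathbf 1)(1,3)\le A_4\cdot0.772^{n-1}.
\]

Now fix the length $\ell$. The reflection $i\mapsto i^*=\ell+1-i$ permutes the residue classes of positions modulo $a$, and it fixes at most two of them. From each two classes that are exchanged choose one, and list the pairs $(v_i,v_{i^*})$ for $i$ decreasing through that class. For a fixed class do the same, using only the $i$ with $i<i^*$.

This distributes the $d=\lfloor\ell/2\rfloor$ mirror pairs among at most $\min(d,R)$ ladders, where $R=\lfloor a/2\rfloor+1$. The ladders use distinct factors $\chi$ of \eqref{eq:local}, and we drop the others. So the words of length $\ell$ have total weight at most
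\[
M_4^{\ell-2d}\,A_4^{\min(d,R)}\,0.772^{\max(d-R,0)} .
\]
Summing over $\ell$ gives $Z_4(a)\le(1+M_4)A_4^R\,(R+4.4)$. Finally, $(1+M_4)A_4<1.8$ and $A_4<1.013^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:deep}]
Put $K=16$ in depth $4$ and $K=8$ in depth at least $5$. Call a deep packed semigroup {\bf small} if $k(B)<K$ and {\bf large} otherwise.

\smallskip\noindent{\em The small semigroups.}
Let $r=g-g(B)$. The contribution of $B$ to $D_g+z''_{g+2}$ is $\delta_{k(B)}(r)$, plus $1$ if $k(B)=0$ and $r=-2$. For $r\ge1$ it is at most $\delta_{\min(K-1,2r-1)}(r)$, by the proof of Lemma~\ref{l:binomial}. So it is at most $H_K(r)$, where the values from $r=-2$ onward are
\begin{align*}
H_{16}&:\ 1,0,1,1,1,2,5,14,42,132,429,1001,1001,637,273,77,13,1,\\
H_8&:\ 1,0,1,1,1,2,5,9,5,1,
\end{align*}
and all other values are $0$.

The largest $4$-separated sum of $0.675^rH_{16}(r)$ is attained on $\{-2,5,9,13\}$ and is less than $34$. That of $(\frac23)^rH_8(r)$ is attained on $\{-2,5\}$ and is less than $3.5$. Apply Lemma~\ref{l:packed} with $\theta(n)=\xi^{g-n}H_K(g-n)$, where $\xi=0.675$ or $\frac23$. For $g\ge78$, the small semigroups contribute at most
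\begin{equation}\label{eq:smallpart}
3.01\cdot34\cdot0.675^{-g}+9.6\cdot3.5\cdot1.5^g<(0.106+0.092)\,\varphi^g .
\end{equation}

\smallskip\noindent{\em The large semigroups.}
We cut the Kunz word $u\,q\,v$ into a {\bf free part}, which is a $(q-1)$-word, and a {\bf frame}, which is everything else. If $q\ge6$, the free part is $v$ and we put $a=\infty$. If $q\in\{4,5\}$, let $a$ be the first position with $w_a=1$. This cannot be $j/2$, $j$ or $(m+j)/2$, so there are four cases.
\begin{enumerate}
\item $a<j/2$. Reading inward, $u$ consists of $a-1$ pairs with first entry not $1$, the pair $(1,q-1)$, and an $a$-admissible $q$-word $u_0$. The free part is $v$.
\item $j/2<a<j$. Reading inward, $u$ consists of $d$ pairs with first entry not $1$, the pair $(q-1,1)$, and a $q$-word of length $\ell$ with no $1$. Here $a=d+\ell+2$. The free part is $v$.
\item $j<a<(m+j)/2$. The word $u$ has no $1$; let $\ell$ be its length. Reading inward, $v$ consists of $d$ pairs with first entry not $1$, the pair $(1,q-2)$, and the free part. Again $a=d+\ell+2$.
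\item There is no $1$ before position $(m+j)/2$. Then $u$ has no $1$, and every pair wrapped into $v$ has first entry not $1$. The free part is $v$, and we reset $a=\infty$.
\end{enumerate}
In each case the frame determines $a$, and the free part $v_0$ is $a$-admissible.

Let $\tilde k$ be $o_a(v_0)$ plus the number of top letters in the frame, except that in case (1) the word $u_0$ counts only for $o_a(u_0)$. Lemma~\ref{l:word} gives $k(B)\le\tilde k$, so by \eqref{eq:eta},
\[
x^g\,\delta_{k(B)}\big(g-g(B)\big)\le x^{g(B)}y^{\tilde k}\,\eta_K\big(g-g(B)-\tilde k/2\big).
\]
The right side has the form $W\cdot\wt_a(v_0)\,\eta_K(\tau-c_a(v_0))$, where the weight $W$ and the half-integer $\tau$ do not depend on $v_0$.

Fix the frame and sum over $v_0$. Put $\e=0.0237$ if $q=4$ and $\e=0.043$ if $q\ge5$, so that $\|\eta_K\|_{q-3/2}\le\e$. In cases (1)--(3), Lemma~\ref{l:potential} bounds the sum by $WC_{q-1}\gamma_{q-1}^a\e$. In case (4) we have $V_{q-1}<1$, and for $q\ge6$ we have $A_{q-1}<1$. In these two situations Lemma~\ref{l:chain} applies with $\Psi=\wt_\infty$ and gives $W(1+M_{q-1})\e$.

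Now sum over the frames. The large semigroups of depth $q$ contribute at most $\e\,\Xi_q\,\varphi^g$ to $D_g$, where for $q\ge6$
\[
\Xi_q=x^q\,\frac{(1+M_q)(1+M_{q-1})}{1-A_q}.
\]
For $q\in\{4,5\}$ we have $\Xi_q=x^q\big(C_{q-1}(\Sigma_1+\Sigma_{23})+\Sigma_4\big)$. The subscripts refer to the four cases, and with $\gamma=\gamma_{q-1}$,
\begin{align*}
\Sigma_1&=\sum_{a\ge1}\gamma^aV_q^{a-1}U_q\,Z_q(a),\\
\Sigma_{23}&=\gamma^2\,\frac{1+\gamma M_q}{1-\gamma^2O_q}\left(\frac{U_q}{1-\gamma V_q}+\frac{U_{q-1}}{1-\gamma V_{q-1}}\right),\\
\Sigma_4&=\frac{(1+M_q)(1+M_{q-1})}{1-O_q}.
\end{align*}

For $q=4$ we have $1.013\,\gamma<1.1295$ and $1.013\,\gamma V_4<0.9$. So Lemma~\ref{l:ladder} gives
\[
\Sigma_1\le0.2294\cdot1.8\cdot1.1295\sum_{a\ge1}0.9^{a-1}(a/2+5.4)<48.6,
\]
since the series equals $104$. For $q=5$ the series $\Sigma_1$ is bounded by a geometric one. Substituting the tabulated weights yields the following upper bounds.
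\[
\begin{array}{c|cccc}
q&\Sigma_1&\Sigma_{23}&\Sigma_4&\Xi_q\\ \hline
4&48.6&31.7&6.5&19.1\\
5&5.9&8.1&6.1&2.76
\end{array}
\]
Similarly $\Xi_6<0.38$ and $\sum_{q\ge7}\Xi_q\le x^5\cdot1.382\cdot1.524/0.49<0.39$. So the large semigroups contribute at most
\[
(0.0237\cdot19.1+0.043\cdot3.53)\,\varphi^g<0.605\,\varphi^g .
\]
Adding \eqref{eq:smallpart} gives a total below $0.803\,\varphi^g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We must prove \eqref{eq:goal} for $g\ge2$. By Proposition~\ref{p:small} we may assume $g\ge78$, and then $p'_{g-2}\ge2.17\,\varphi^{g-2}>0.828\,\varphi^g$. Lemma~\ref{l:shallow} gives $z'_g+z'_{g+2}\le1.4^g<0.001\,\varphi^g$. Combining \eqref{eq:excess} with Theorem~\ref{t:deep}, we obtain
\begin{equation}\label{eq:final}
2p_g-n_g-z_{g+2}>(0.828-0.001-0.81)\,\varphi^g>0 .
\end{equation}
In particular $2p_g>n_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:leaves}]
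By Lemma~\ref{l:last} we have $L_{g+1}=n_{g+1}-p_{g+1}-z_{g+2}=I_g-z_{g+2}$. Hence
\[
L_{g+1}-L_g=2I_g-n_g-z_{g+2}\ge2p_g-n_g-z_{g+2}.
\]
For $g\ge78$ this is positive by \eqref{eq:final}.

Taking $\theta$ to be the indicator function of a point in Lemma~\ref{l:packed}, and adding the bound on $z'_n$, gives $z_n\le13\cdot1.5^n$. So $z_{g+2}<0.32\,\varphi^g$ for $g\ge60$. The cases $60\le g\le77$ now follow from \eqref{eq:middle}.
\end{proof}

\section{Further questions}\label{sec:fq}

We close with three problems that our method leaves open.

\begin{question}
Part (b) of Conjecture~\ref{c:cmr} now depends only on the numbers $L_g$ for $g\le60$. The tree has been traversed beyond this genus \cite{FH}, so the missing step is a feasible computation, but we have not carried it out. Can it be avoided? By the identity $L_{g+1}+L_g=n_g-z_{g+2}$ for $g\ge1$, it would be enough to count the rigid semigroups, which are exponentially rare. What is the growth rate of $z_g$?
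\end{question}

\begin{question}
Inequality \eqref{eq:goal} says that, for $g\ge2$, at most half of the semigroups of genus $g$ are last children. Is there an explicit genus-preserving injection from the last children to the other semigroups? This would prove Theorem~\ref{t:main} without any tables.
\end{question}

\begin{question}
Lemma~\ref{l:shallow} shows that $p'_g$ satisfies the Fibonacci inequality. Is it also true that $p_g\ge p_{g-1}+p_{g-2}$ for every $g\ge2$? Since $n_g=p_g+p_{g-1}+z_g$, this is a close relative of the original conjecture of Bras-Amor\'os.
\end{question}

\begin{thebibliography}{99}

\bibitem{AHJ} D.~Armstrong, C.~R.~H.~Hanusa and B.~C.~Jones, \emph{Results and conjectures on simultaneous core partitions}, European J. Combin. \textbf{41} (2014), 205--220.

\bibitem{Bacher} R.~Bacher, \emph{Generic numerical semigroups}, arXiv:2105.04200.

\bibitem{Backelin} J.~Backelin, \emph{On the number of semigroups of natural numbers}, Math. Scand. \textbf{66} (1990), 197--215.

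\bibitem{BA08} M.~Bras-Amor\'os, \emph{Fibonacci-like behavior of the number of numerical semigroups of a given genus}, Semigroup Forum \textbf{76} (2008), 379--384.

\bibitem{BA09} M.~Bras-Amor\'os, \emph{Bounds on the number of numerical semigroups of a given genus}, J. Pure Appl. Algebra \textbf{213} (2009), 997--1001.

\bibitem{BA25} M.~Bras-Amor\'os, \emph{Exploring the unleaved tree of numerical semigroups up to a given genus}, arXiv:2503.14664. The values of $n_g$ are collected in entry A007323 of the On-Line Encyclopedia of Integer Sequences.

\bibitem{CMR} M.~Casas, J.~A.~Madrid and J.~C.~Rosales, \emph{Internal numerical semigroups}, arXiv:2608.19984.

\bibitem{DEF} M.~Delgado, S.~Eliahou and J.~Fromentin, \emph{A verification of Wilf's conjecture up to genus 100}, arXiv:2310.07742.

\bibitem{EF} S.~Eliahou and J.~Fromentin, \emph{Gapsets and numerical semigroups}, J. Combin. Theory Ser. A \textbf{169} (2020), 105129.

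\bibitem{FH} J.~Fromentin and F.~Hivert, \emph{Exploring the tree of numerical semigroups}, Math. Comp. \textbf{85} (2016), 2553--2568.

\bibitem{Kaplan} N.~Kaplan, \emph{Counting numerical semigroups}, Amer. Math. Monthly \textbf{124} (2017), 862--875.

\bibitem{Liu} M.~Liu, \emph{Genus monotonicity for numerical semigroups}, arXiv:2611.38230.

\bibitem{OD} E.~O'Dorney, \emph{Degree asymptotics of the numerical semigroup tree}, Semigroup Forum \textbf{87} (2013), 601--616.

\bibitem{RGGB} J.~C.~Rosales, P.~A.~Garc\'ia-S\'anchez, J.~I.~Garc\'ia-Garc\'ia and M.~B.~Branco, \emph{Systems of inequalities and numerical semigroups}, J. London Math. Soc. (2) \textbf{65} (2002), 611--623.

\bibitem{Zhai} A.~Zhai, \emph{Fibonacci-like growth of numerical semigroups of a given genus}, Semigroup Forum \textbf{86} (2013), 634--662.

\bibitem{Zhao} Y.~Zhao, \emph{Constructing numerical semigroups of a given genus}, Semigroup Forum \textbf{80} (2010), 242--254.

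\bibitem{Zhu} D.~G.~Zhu, \emph{Sub-Fibonacci behavior in numerical semigroup enumeration}, arXiv:2202.05755.

\end{thebibliography}

\end{document}
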